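\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Det}{\operatorname{Det}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\RS}{\mathrm{RS}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
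\newcommand{\bh}{\mathbf{h}}

\begin{document}

\title{One variation formula for the twisted refined analytic torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed oriented manifold of odd dimension, carrying a flat vector bundle and a closed flux form $H$. Huang extended the refined analytic torsion of Braverman and Kappeler to the de Rham complex twisted by $H$, and showed that it depends neither on the metrics nor on the representative of $[H]$. We give a short proof of this theorem. We express the graded determinant through one Dirac type operator, $\Gamma\partial-\partial\Gamma$, and show that the anomaly under any change of the chirality operator $\Gamma$ is a single local residue. Changes of the metric and of the flux are both of this kind. We also obtain the duality theorem and the Ray--Singer norm. For fluxes whose signature operator is not self-adjoint the original statements need corrections, which we supply.
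\end{abstract}

\maketitle

\section{Introduction}

Let $(E,\nabla)$ be a flat bundle over a closed oriented manifold $M$ of odd dimension. The refined analytic torsion of Braverman and Kappeler \cite{BK1,BK2} is an element of the determinant line of $H^\bullet(M,E)$, which adds a phase to the Ray--Singer torsion \cite{RS}. It is built from the graded determinant of the odd signature operator, corrected by a term that removes its dependence on the metric. Ma and Zhang \cite{MZ} proposed the $\eta$-invariant of the trivial line bundle as this term.

Mathai and Wu \cite{MW1,MW2} carried the Ray--Singer torsion over to the $\Z_2$-graded complex with differential $\nabla^H=\nabla+H\wedge\cdot\,$, where $H$ is a closed odd form. Huang \cite{Hu} did the same for the refined torsion. His main theorem \cite[Theorems 4.4 and 4.10]{Hu} says that the resulting element $\rho_{\an}(\nabla^H)$ is independent of the metrics and of the representative of $[H]$. The proof splits the graded determinant into a Ray--Singer part and an $\eta$-invariant, and varies each part twice, once in the metric and once in the flux. It rests on a sign calculus for determinant lines and on zeta functions of pseudodifferential projections. The related results in \cite[Section 6]{Su} are obtained by the same method.

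In this paper we replace these four variations by one. Write $\partial$ for the differential and $\Gamma$ for the chirality operator. The graded determinant is governed by the \emph{differential} operator $\D=\Gamma\partial-\partial\Gamma$. For any deformation of $\Gamma$ we obtain
\[
\frac{d}{dt}\Tr\big(S\D^{-s}\big)=-s\Tr\big(\dot\Gamma\Gamma\,\D^{-s}\big),
\]
where $S$ is the grading that defines the graded determinant. The right side contains no grading, so the anomaly is a heat coefficient. Replacing $H$ by $H-dB$ amounts to replacing $\Gamma$ by $e^{-B}\Gamma e^{B}$, so the flux needs no calculation of its own. The finite dimensional factor is written as one determinant, which disposes of the sign calculus. No result of \cite{Hu} is used. The analytic input is the elementary spectral theory of Laplace type operators, their heat expansion, and the regularity of the $\eta$-function at $0$, which the statement already presupposes.

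Several ideas are borrowed. The cancellation between large and small eigenvalues goes back to \cite{RS} and, in this setting, to \cite{BK2}. Comparison of the $\eta$-variation with that of the trivial bundle is the method of \cite{APS,Gi}. For the Ray--Singer metric, Mathai and Wu \cite{MW1} viewed a change of a $3$-form flux as a change of generalized metric. Mickler \cite[Lemma 2.3, Corollary 2.6]{Mi2} derives gauge invariance of that metric from independence of the fibre metric, and uses the parity of the heat expansion as we do. Our conjugation of $\Gamma$ is the counterpart of his argument. The rotation in Section~\ref{S:norm} is from \cite[Section 11]{BK2}.

Call $H=\sum_jH_{2j+1}$ \emph{Hermitian} if it equals
\[
H^\dagger:=\sum_j(-1)^{j+1}\,\overline{H_{2j+1}} .
\]
This is the condition of Benameur and Mathai \cite{BM}, and every real $3$-form satisfies it. For Hermitian $H$ our statements are those of \cite{Hu}. We treat all other $H$ as well, but three changes are then needed. The correction term must be continued without jumps, a continuity that the proof in \cite{Hu} takes for granted. The dual flux is $H^\dagger$. The formula for the norm acquires an extra factor. Without the first and the third change the statements are false.

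The paper has the following plan. Section~\ref{S:fin} treats finite dimensional complexes, and Section~\ref{S:det} rewrites the graded determinant. The main theorem is proved in Section~\ref{S:var}. Sections~\ref{S:dual} and~\ref{S:norm} derive the two remaining theorems of \cite{Hu}, on duality and on the Ray--Singer norm. Section~\ref{S:ex} contains the counterexamples.

Throughout, $\dim M=m=2r-1$, the bundle $E$ has rank $n$, and $H$ is a closed complex form with components of odd degree at least $3$. Superscripts $\bar0$ and $\bar1$ denote parity, and a dot denotes $d/dt$.

\section{The refined torsion of a finite dimensional complex as one determinant}\label{S:fin}

In this section we write the refined torsion in a form from which its properties can be read off.

\subsection{Adapted bases}
Let $(C,\partial)$ be a finite dimensional $\Z_2$-graded complex with an odd involution $\Gamma$. Its two cohomology groups then have the same dimension $b$. For $k=0,1$, choose cocycles $\bh_k$ representing a basis of $H^{\bar k}$, and a basis $\ba_k$ of a complement of $\Ker\partial$ in $C^{\bar k}$. Then
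\begin{equation}\label{E:bases}
\bc_0=(\ba_0,\ \bh_0,\ -\partial\ba_1),\qquad \bc_1=(\partial\ba_0,\ \bh_1,\ \ba_1)
\end{equation}
are bases of $C^{\bar0}$ and $C^{\bar1}$. Let $[\Gamma\bc_1:\bc_0]$ be the determinant of $\Gamma\colon C^{\bar1}\to C^{\bar0}$ in these bases, and let $h_k\in\Det H^{\bar k}$ be the wedge product of $\bh_k$. The \emph{refined torsion} is
\begin{equation}\label{E:fin}
\rho_C=(-1)^{b(b+1)/2}\,[\Gamma\bc_1:\bc_0]\;h_0\otimes h_1^{-1}\ \in\ \Det H^\bullet=\Det H^{\bar0}\otimes(\Det H^{\bar1})^{-1}.
\end{equation}
A change of $\ba_k$ rescales the wedge products of $\bc_0$ and $\bc_1$ equally, and a change of $\bh_k$ is compensated by $h_k$. So $\rho_C$ is well defined.

\begin{remark}
This is the element of \cite[Definition 2.2]{Hu}. There $\bc_0$ is replaced by $(\partial\ba_1,\bh_0,\ba_0)$ and the sign is $(-1)^{\mathcal R+\mathcal N}$, where, with $a_k=\#\ba_k$,
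\[
\mathcal R=\tfrac12(a_0+a_1+b)(a_0+a_1+b+1),\qquad \mathcal N=\tfrac12a_0(a_0+1)+\tfrac12a_1(a_1-1).
\]
(This is the $\mathcal N$ used in the proof of \cite[Proposition 2.7]{Hu}. The display defining it there interchanges $a_0$ and $a_1$, a misprint that would make that proposition false.) Passing to $\bc_0$ adds $a_0a_1+b(a_0+a_1)+a_1$ to the exponent, and the total is $b(b+1)/2$ modulo $2$.
\end{remark}

\subsection{Three properties}
\begin{lemma}\label{L:fin}
\textup{(a)} $\rho_{C\oplus\widetilde C}=\pm\rho_C\otimes\rho_{\widetilde C}$, with the sign $+$ if $\widetilde C$ is acyclic.

\textup{(b)} Let $C$ be acyclic and equal to $\Ker\partial\Gamma\oplus\Ker\partial$. Let $\B^+$ and $\B^-$ be the restrictions of $\Gamma\partial+\partial\Gamma$ to the even parts of the two summands. Then $\rho_C=\det\B^+/\det(-\B^-)$.

\textup{(c)} If $\Gamma$ varies smoothly, then $\frac{d}{dt}\log\rho_C=\Tr(\dot\Gamma\Gamma|_{C^{\bar0}})$.
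\end{lemma}

\begin{proof}
(a) Corresponding blocks of $\bc_0$ and $\bc_1$ have equal length, so merging the bases of two complexes permutes both in the same way.

(b) Take $\ba_k$ in $\Ker\partial\Gamma$. Then $\Gamma(\partial\ba_0)=\B^+\ba_0$ and $\Gamma\ba_1=(-\B^-)^{-1}(-\partial\ba_1)$.

(c) The bases do not involve $\Gamma$, so this is the derivative of a determinant.
\end{proof}

\section{The graded determinant and the operator $\Gamma\partial-\partial\Gamma$}\label{S:det}

In this section we construct the canonical element of the determinant line for a general chirality operator.

\subsection{Chirality operators}
Let $\Omega$ be the space of smooth sections of a $\Z_2$-graded bundle over $M$, and let $\partial$ be an odd first order differential operator on $\Omega$ with $\partial^2=0$. For an odd bundle involution $\Gamma$ put
\[
\B=\Gamma\partial+\partial\Gamma,\qquad \D=\Gamma\partial-\partial\Gamma,\qquad \Delta=(\Gamma\partial)^2+(\partial\Gamma)^2 .
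\]
The product of $\Gamma\partial$ and $\partial\Gamma$ vanishes in either order. Hence $\B^2=\D^2=\Delta$, and $\Delta$ commutes with $\partial$ and $\Gamma$. We call $\Gamma$ a \emph{chirality operator} if $\Delta$ is of Laplace type, that is, has leading symbol $|\xi|^2$ for some Riemannian metric.

The basic example is $\Omega=\Omega^\bullet(M,E)$ with $\partial=\nabla^H$ and $\Gamma(g)=i^r(-1)^{q(q+1)/2}\star_g$ on $q$-forms. Here $\B$ is the twisted odd signature operator.

The spectrum of $\Delta$ is discrete, and almost all of it lies in any given sector around the positive axis, locally uniformly in families \cite[Sections 8--9]{Sh}. Choose $\lambda>0$ so that no eigenvalue has modulus $\lambda$ and all eigenvalues of larger modulus have positive real part. Such a $\lambda$ also serves for nearby operators. Let $\Pi$ be the spectral projection for the eigenvalues of modulus less than $\lambda$. It has finite rank and is smooth in parameters. Put $C=\im\Pi$.

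\emph{Powers and other functions of $\D$ and $\Delta$ are taken on $\Ker\Pi$ and extended by zero. Unless stated otherwise, traces are over $\Omega^{\bar0}$.}

The operators
\[
P_+=\Gamma\partial\,\D^{-1},\qquad P_-=-\partial\Gamma\,\D^{-1}
\]
are projections that commute with $\D$ and have sum $1-\Pi$. Their images are the kernels of $\partial\Gamma$ and of $\partial$ in $\Ker\Pi$. Since $\im P_-\subset\partial(\Ker\Pi)$, the complex $\Ker\Pi$ is acyclic, and $C$ computes the cohomology of $\Omega$. We have $\D=\pm\B$ on $\im P_\pm$, and we put
\[
S=P_+-P_-=\B\D\Delta^{-1}.
\]

\subsection{Heat coefficients}
The next statement is standard. It is where the odd dimension enters the analysis.

\begin{proposition}\label{P:heat}
Let $\Delta$ be any Laplace type operator on $M$, with $\Pi$ as above, and let $Q$ be a differential operator. Then $\Tr(Q\Delta^{-s})$ continues meromorphically, with smooth dependence on parameters. Its poles are simple and lie in $\frac12+\Z$. Its residues are integrals of densities computed locally from the coefficients of $Q$ and $\Delta$. Its value at $s=0$ is $-\Tr(Q\Pi)$.
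\end{proposition}

\begin{proof}
As $u\to0$, the full heat kernel of $\Delta$ has an expansion
\[
(4\pi u)^{-m/2}e^{-d(x,y)^2/4u}\sum_{j\ge0}u^j\Phi_j(x,y),
\]
with locally determined $\Phi_j$. It may be differentiated in $x$ and in parameters \cite[Theorem 2.30 and Section 2.7]{BGV}. As $m$ is odd, the expansion of $\Tr(Qe^{-u\Delta})$ contains only powers $u^j$ with $j\in\frac12+\Z$. Subtract the contribution of $C$, a power series with constant term $\Tr(Q\Pi)$. The difference decays exponentially as $u\to\infty$, and its Mellin transform gives the claims.
\end{proof}

\subsection{The canonical element}
Define $\D^{-s}$ with the cut along the negative imaginary axis. Comparing both sides on each half-plane gives
\begin{equation}\label{E:split}
\D^{-s}=\frac{1+e^{-i\pi s}}{2}\,\Delta^{-s/2}+\frac{1-e^{-i\pi s}}{2}\,\D\Delta^{-(s+1)/2}.
\end{equation}
We take the trace of each of these three operators against $S$:
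\[
Z(s)=\Tr(S\D^{-s}),\qquad z(s)=\Tr(\B\D\Delta^{-s/2-1}),\qquad \eta_\lambda(s)=\Tr(\B\Delta^{-(s+1)/2}).
\]
By Proposition~\ref{P:heat} and \eqref{E:split}, both $z$ and $Z$ are regular at $0$.

\begin{definition}
The \emph{canonical element} is $\rho(\partial,\Gamma)=e^{-Z'(0)}\rho_C\in\Det H^\bullet(\Omega,\partial)$.
\end{definition}

Since $\D=\pm\B$ on $\im P_\pm$, the number $e^{-Z'(0)}$ is the graded determinant $\Det\B^+/\Det(-\B^-)$ of $\B$ on $\Ker\Pi$. Thus $\rho(\nabla^H,\Gamma(g))$ is the element $\rho(\nabla^H,g)$ of \cite{Hu}, where any $\lambda\ge0$ and any Agmon angle in $(-\pi,0)$ are allowed. These choices do not matter. Moving the cut changes finitely many logarithms by $2\pi i$. Raising $\lambda$ transfers a finite dimensional summand from $\Ker\Pi$ to $C$, which leaves the product unchanged by Lemma~\ref{L:fin}(a) and (b). No Hermitian metric on $E$ enters the definition.

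\subsection{The $\eta$-invariant}
The $\eta$-function of an elliptic differential operator with self-adjoint leading symbol is regular at $0$ \cite{APS,Gi}. The symbol of $\B$ is a Clifford multiplication, hence self-adjoint for a suitable fibre metric. So $\eta_\lambda$ is regular at $0$, and \eqref{E:split} gives
\begin{equation}\label{E:rho}
\rho(\partial,\Gamma)=\exp\Big(-z'(0)+\frac{i\pi}{2}z(0)-\frac{i\pi}{2}\eta_\lambda(0)\Big)\,\rho_C .
\end{equation}
Let $n_>$ and $n_<$ count the eigenvalues of $\B|_{C^{\bar0}}$ with positive and with negative real part. Let $m_+$, $m_-$, $m_0$ count those on the upper imaginary half-axis, on the lower one, and at zero. The invariants used in \cite{BK2,Hu} are
\begin{equation}\label{E:eta}
\eta(0,\B)=\eta_\lambda(0)+n_>-n_<,\qquad \eta(\B)=\tfrac12\big(\eta(0,\B)+m_+-m_-+m_0\big).
\end{equation}

\section{Variation of the chirality operator and invariance of the torsion}\label{S:var}

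In this section we compute the anomaly of $\rho(\partial,\Gamma)$ and deduce the main theorem.

\subsection{Differentiating a trace}
\begin{lemma}\label{L:trace}
Let $\partial$ and $\Gamma$ vary smoothly. Let $f(\mu)$ be holomorphic for $\RE\mu\neq0$ and positively homogeneous of degree $-s$, where $\RE s>m+1$. Then
\[
\frac{d}{dt}\Tr\big(P_\pm f(\D)\big)=\Tr\big(P_\pm\dot\D f'(\D)\big).
\]
\end{lemma}

\begin{proof}
Write $P=P_\pm$. Since $\dot P=[[\dot P,P],P]$ and $P$ commutes with $f(\D)$, the term containing $\dot P$ has trace zero. Let $F$ be the homogeneous $m$-th primitive of $f$, and put $R=(\mu-\D)^{-1}$, the full resolvent. Then
\[
f(\D)=\frac{m!}{2\pi i}\int_\gamma F(\mu)R^{m+1}\,d\mu,
\]
where $\gamma$ bounds the region $|\mu|^2>\lambda$, $|\IM\mu|<2|\RE\mu|$. On $\gamma$ the resolvent is uniformly bounded from $L^2$ to the Sobolev space $H^1$ \cite[Section 9]{Sh}. Hence $R^{m+1}$ and its $t$-derivative are bounded in trace norm, and we may differentiate under the integral. Since $\dot R=R\dot\D R$, cyclicity gives
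\[
\Tr\Big(P\frac{d}{dt}R^{m+1}\Big)=(m+1)\Tr\big(P\dot\D R^{m+2}\big),
\]
and Cauchy's formula finishes the proof.
\end{proof}

\subsection{The anomaly}
\begin{theorem}\label{T:anomaly}
Let $\Gamma_t$ be a smooth family of chirality operators for a fixed $\partial$. Put $X=\dot\Gamma\Gamma$ and $\omega=\Res_{s=0}\Tr\big(X\D\Delta^{-(s+1)/2}\big)$. Then
\[
\frac{d}{dt}\log\rho(\partial,\Gamma_t)=\frac{i\pi}{2}\,\omega,\qquad \frac{d}{dt}\eta_\lambda(0)=-\omega .
\]
\end{theorem}

\begin{proof}
From $\Gamma^2=1$ we get $\dot\Gamma=X\Gamma=-\Gamma X$, so $\dot\D=X\Gamma\partial+\partial\Gamma X$. On $\Ker\Pi$ we have $\Gamma\partial=\D P_+$ and $\partial\Gamma=-\D P_-$. Therefore
\[
P_+\dot\D P_+=P_+X\D P_+,\qquad P_-\dot\D P_-=-P_-\D XP_- .
\]
By Lemma~\ref{L:trace} and Euler's identity $\mu f'=-sf$, the derivative of $\Tr(P_\pm f(\D))$ is $\mp s\Tr(XP_\pm f(\D))$. Subtracting, we find
\begin{equation}\label{E:key}
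\frac{d}{dt}\Tr\big(Sf(\D)\big)=-s\Tr\big(Xf(\D)\big).
\end{equation}
Take $f(\mu)=\mu(\mu^2)^{-(s+1)/2}$ and continue to $s=0$. This gives the formula for $\eta_\lambda(0)$. Next take $f(\mu)=\mu^{-s}$. By \eqref{E:split} and Proposition~\ref{P:heat},
\begin{equation}\label{E:high}
-\frac{d}{dt}Z'(0)=\Tr\big(X\D^{-s}\big)\Big|_{s=0}=\frac{i\pi}{2}\,\omega-\Tr(X\Pi).
\end{equation}

It remains to differentiate $\rho_C$, say at $t=0$. For small $t$ the map $\Pi_t\colon C_0\to C_t$ is an isomorphism of complexes. It induces the identity on $H^\bullet(\Omega,\partial)$, because $\Ker\Pi_t$ is acyclic. So we may compute $\rho_{C_t}$ on the fixed complex $C_0$, with the involution $\widetilde\Gamma_t$ defined by $\Pi_t\widetilde\Gamma_t=\Gamma_t\Pi_t$. Differentiate this relation and apply $\Pi$. As $\Pi\dot\Pi\Pi=0$ and $\Gamma\Pi=\Pi\Gamma$, the derivative of $\widetilde\Gamma_t$ at $0$ is $\Pi\dot\Gamma|_{C_0}$. Lemma~\ref{L:fin}(c) gives $\frac{d}{dt}\log\rho_C=\Tr(X\Pi)$. Adding \eqref{E:high} completes the proof.
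\end{proof}

\subsection{The correction term}\label{SS:corr}
We return to the twisted de Rham complex. Fix a Hermitian metric on $E$, and let $\nabla'$ be the dual connection. Recall that $\Gamma=\Gamma(g)$ is unitary, that $\nabla^*=\Gamma\nabla'\Gamma$, and hence that $\Gamma(v\wedge\cdot)\Gamma=-(v\wedge\cdot)^*$ for real $1$-forms $v$. Multiplying $2j+1$ such relations yields
\begin{equation}\label{E:adj}
(\nabla^H)^*=\Gamma\,\nabla'^{H^\dagger}\,\Gamma .
\end{equation}

Let $\B_\triv$ be the twisted odd signature operator of the trivial line bundle. The correction term in \cite{Hu} is $\frac12\eta(0,\B_\triv)$. By \eqref{E:eta} it is continuous in $(g,H)$ modulo $\frac12\Z$.

Suppose that $H$ stays Hermitian and in a fixed class. By \eqref{E:adj}, $\B_\triv$ is then self-adjoint, and its kernel is the twisted cohomology, of constant dimension. We may take $\lambda$ below the first positive eigenvalue of $\Delta$, and then $\eta(0,\B_\triv)=\eta_\lambda(0)$ is itself continuous. For other $H$ it can jump, so we fix a branch.

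\begin{definition}\label{D:an}
Let $\eta_\triv(g,H)$ be the number obtained by continuing $\frac12\eta(0,\B_\triv)$ without jumps along the segment from the Hermitian form $\frac12(H+H^\dagger)$ to $H$. The \emph{twisted refined analytic torsion} is
\[
\rho_{\an}(\nabla^H,g)=\rho\big(\nabla^H,\Gamma(g)\big)\,e^{i\pi n\,\eta_\triv(g,H)} .
\]
\end{definition}

When $[H]$ is fixed, so is the class of $\frac12(H+H^\dagger)$. Thus the initial value of the continuation is continuous, and so is $\eta_\triv$. Consequently, along a path with $[H]$ fixed, $\eta_\triv$ differs locally by a constant from $\frac12\eta_\lambda(0)$ for the trivial bundle.

\subsection{Independence of the metric and of the flux representative}
\begin{theorem}\label{T:main}
Let $g_0,g_1$ be Riemannian metrics on $M$. Let $H$ and $H'=H-dB$ be flux forms, where $B$ is an even form, and let $\varepsilon_B$ be the isomorphism $e^B\wedge\cdot\,$ of the twisted cohomology groups. Then
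\[
\rho_{\an}(\nabla^{H'},g_1)=\Det(\varepsilon_B)\,\rho_{\an}(\nabla^H,g_0).
\]
In particular $\rho_{\an}(\nabla^H)$ depends on no metric on $M$ or on $E$.
\end{theorem}

\begin{proof}
Put $g_t=(1-t)g_0+tg_1$ and $\Gamma_t=e^{-tB}\,\Gamma(g_t)\,e^{tB}$. Conjugation by $e^{tB}$ carries the pair $(\nabla^H,\Gamma_t)$ to the pair $(\nabla^{H-t\,dB},\Gamma(g_t))$. Hence $\Gamma_t$ is a chirality operator, and the two pairs have the same $\eta_\lambda$ and corresponding canonical elements. So we must show that
\[
\rho(\nabla^H,\Gamma_t)\,e^{i\pi n\,\eta_\triv(g_t,H-t\,dB)}
\]
is constant. Apply Theorem~\ref{T:anomaly} to $E$ and to the trivial line bundle. The logarithmic derivative of this element is $\frac{i\pi}{2}(\omega_E-n\,\omega_\triv)$. In a local flat frame of $E$, the operators $\nabla^H$ and $\Gamma_t$ are sums of $n$ copies of those of the trivial line bundle. Since $\omega$ is local by Proposition~\ref{P:heat}, we have $\omega_E=n\,\omega_\triv$.
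\end{proof}

\begin{remark}\label{R:literal}
The formula printed in \cite{Hu} defines $i^{nk}\rho_{\an}$, where $k=\eta(0,\B_\triv)-2\eta_\triv\in\Z$. So that element is invariant exactly where $i^{nk}$ is constant. This covers all Hermitian $H$, for which $k=0$. It also covers every family along which $\eta(0,\B_\triv)$ is continuous, and all $H$ when $4\mid n$. Example~\ref{X:jump} shows that $i^{nk}$ is not always constant.
\end{remark}

\section{Duality}\label{S:dual}

In this section we compare the torsions of $\partial=\nabla^H$ and $\widehat\partial=\nabla'^{H^\dagger}$, both formed with $\Gamma=\Gamma(g)$. A hat marks the objects attached to $\widehat\partial$.

\subsection{The value $z(0)$}
The analogue of the following integrality for the twisted Hodge Laplacian is due to Mickler \cite[Theorem 2.9]{Mi1}.

\begin{lemma}\label{L:int}
The number $z(0)$ is an integer congruent to $\dim C^{\bar0}$ modulo $2$.
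\end{lemma}

\begin{proof}
Put $\zeta_-(s)=\Tr(P_-\Delta^{-s/2})$. By Proposition~\ref{P:heat}, $z(0)=-\dim C^{\bar0}-2\zeta_-(0)$. So we need $\zeta_-(0)\in\Z$, a condition independent of $\lambda$. Along the family $\nabla^{tH}$, Lemma~\ref{L:trace} gives
\[
\dot\zeta_-(s)=s\Tr\big(\dot\D\,\partial\Gamma\,\Delta^{-s/2-1}\big),
\]
which vanishes at $s=0$ by Proposition~\ref{P:heat}. We may therefore assume $H=0$. Then $\Delta$ preserves the degree. As $\Ker\Pi$ is acyclic, the trace of $\Delta^{-s/2}$ on its closed $q$-forms is the alternating sum of the traces on $p$-forms with $p<q$. At $s=0$ these take the integer values $-\dim C^p$.
\end{proof}

\subsection{The duality theorem}
By \eqref{E:adj}, the pairing $(x,y)=\langle\Gamma x,y\rangle$ satisfies $(\widehat\partial x,y)=(x,\partial y)$ and $(\Gamma x,y)=(x,\Gamma y)$. It identifies $H^{\bar k}(\widehat\partial)$ with the antilinear dual of $H^{\overline{k+1}}(\partial)$. The duality map of \cite{Hu} is the antilinear map
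\[
\alpha\colon\Det H^\bullet(\partial)\to\Det H^\bullet(\widehat\partial),\qquad h_0\otimes h_1^{-1}\mapsto h_1^*\otimes(h_0^*)^{-1},
\]
where stars denote dual bases.

\begin{theorem}\label{T:dual}
With $\B$ and $\eta_\triv$ formed from $H$ and any metric $g$,
\[
\alpha\big(\rho_{\an}(\nabla^H)\big)=\rho_{\an}(\nabla'^{H^\dagger})\,\exp\Big(2\pi i\,\big(\overline{\eta(\B)}-n\,\overline{\eta_\triv}\big)\Big).
\]
\end{theorem}

\begin{proof}
By \eqref{E:adj}, $\widehat\B=\B^*$ and $\widehat\D=\D^*$. Hence $z(0)$, $z'(0)$, $\eta_\lambda(0)$ and $\eta_\triv$ pass to their complex conjugates, and the pairing makes $\widehat C$ dual to $C$. The bases dual to $\bc_1$ and $\bc_0$ again have the form \eqref{E:bases}: take for $\widehat\ba_0$ the vectors dual to $\partial\ba_0$, and for $\widehat\ba_1$ those dual to $-\partial\ba_1$. In these bases the matrix of $\Gamma$ is replaced by its conjugate transpose. Thus
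\begin{equation}\label{E:dualT}
\alpha\big(e^{-z'(0)}\rho_C\big)=e^{-\widehat z\,'(0)}\rho_{\widehat C}.
\end{equation}
By \eqref{E:rho}, Lemma~\ref{L:int} and \eqref{E:eta},
\[
\alpha\big(\rho(\partial,\Gamma)\big)\big/\rho(\widehat\partial,\Gamma)=(-1)^{\dim C^{\bar0}}e^{i\pi\overline{\eta_\lambda(0)}}=e^{2\pi i\,\overline{\eta(\B)}}.
\]
The correction terms contribute the remaining factor.
\end{proof}

\section{The Ray--Singer norm}\label{S:norm}

In this section we apply Theorem~\ref{T:anomaly} once more. Let $|\cdot|$ be the metric on $\Det H^\bullet(\partial)$ given by harmonic forms. The twisted Ray--Singer metric of \cite{MW1,Hu} is
\[
\|\cdot\|^{\RS}=\big(\Det'\partial^*\partial|_{\Omega^{\bar0}}\big)^{-1/2}\big(\Det'\partial^*\partial|_{\Omega^{\bar1}}\big)^{1/2}\,|\cdot| .
\]

\begin{theorem}\label{T:norm}
Let $\B^0$ be the untwisted odd signature operator of $\nabla$. Then
\[
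\|\rho_{\an}(\nabla^H)\|^{\RS}=e^{\pi\IM(\eta(\B)-n\,\eta_\triv)}=e^{\pi\IM\eta(\B^0)} .
\]
In particular the norm is $e^{\pi\IM\eta(\B)}$ if $H$ is Hermitian, and it is $1$ for every $H$ if $\nabla$ is Hermitian.
\end{theorem}

\begin{proof}
For any pair $(\partial,\Gamma)$ on a Hermitian bundle put, using \eqref{E:rho},
\[
\nu(\partial,\Gamma)=\|\rho(\partial,\Gamma)\|^{\RS}\,e^{-\pi\IM\eta(\B)}=\big\|e^{-z'(0)+i\pi z(0)/2}\rho_C\big\|^{\RS}.
\]
The first equality of the theorem says that $\nu(\nabla^H,\Gamma(g))=1$. By Theorem~\ref{T:anomaly}, $\nu$ is constant along paths of chirality operators. The second expression shows that $\nu$ is multiplicative in direct sums and unchanged by $\Gamma\mapsto-\Gamma$.

Suppose that $\Gamma$ is unitary and $\Gamma\partial\Gamma=\partial^*$. Then $\nu=1$. Indeed, for small $\lambda$ the space $C$ consists of the harmonic forms, so $|\rho_C|=1$. Moreover $z(0)$ is real, and $e^{-z'(0)}$ is the inverse of the factor in $\|\cdot\|^{\RS}$.

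Now let $\partial$, $\widehat\partial$ and $\Gamma$ be as in Section~\ref{S:dual}. Following \cite{BK2}, give $\partial\oplus\widehat\partial$ the involutions
\[
\Gamma_t=\Gamma\otimes\begin{pmatrix}\cos t&\sin t\\ \sin t&-\cos t\end{pmatrix}.
\]
They are chirality operators, since $\partial$ and $\widehat\partial$ have the same leading symbol. By \eqref{E:adj}, the preceding paragraph applies at $t=\pi/2$. At $t=0$ we therefore get $\nu(\partial,\Gamma)\,\nu(\widehat\partial,\Gamma)=1$.

The unitary operator $\Gamma$ conjugates $\widehat\partial$ to $\partial^*$. So it carries an orthonormal harmonic basis to the dual basis, which is again orthonormal and harmonic. It also carries $\widehat\partial^{\,*}\widehat\partial$ on $\Omega^{\bar k}$ to $\partial\partial^*$ on $\Omega^{\overline{k+1}}$, whose nonzero spectrum is that of $\partial^*\partial$ on $\Omega^{\bar k}$. Hence $\alpha$ is an isometry. By \eqref{E:dualT} and Lemma~\ref{L:int}, $\nu(\partial,\Gamma)=\nu(\widehat\partial,\Gamma)$, so both equal $1$.

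For the second equality, apply Lemma~\ref{L:trace} along $\nabla^{tH}$:
\[
\dot\eta_\lambda(s)=-s\Tr\big(\dot\D\B\D\Delta^{-(s+3)/2}\big).
\]
At $s=0$ this is a local residue, hence $n$ times that of the trivial line bundle. So $\IM(\eta(\B)-n\,\eta_\triv)$ is independent of $t$, and at $t=0$ the number $\eta_\triv$ is real.
\end{proof}

\section{Two real fluxes that are not Hermitian}\label{S:ex}

In this section we show that the changes made to the statements of \cite{Hu} are forced. In both examples $E$ is the trivial line bundle.

\begin{example}[The correction term can jump]\label{X:jump}
On $\mathbb R^7/\Z^7$ take
\[
H=\epsilon\,dx^{567}\wedge(1+dx^{12})\wedge(1+dx^{34}),\qquad g_\beta=\beta^{-1}\sum_{j\le4}(dx^j)^2+\sum_{j>4}(dx^j)^2,
\]
with $1<\beta<2$. For small $\epsilon>0$ the nonconstant Fourier modes give no eigenvalue on the imaginary axis, hence no jump.

On constant even forms $\B=\Gamma H+H\Gamma$ has the same nonzero spectrum as $\Gamma H$ on all constant forms. The image of $\Gamma H$ lies in the algebra $\Lambda\mathbb C^2\otimes\Lambda\mathbb C^2$ generated by $dx^1,\dots,dx^4$. On a summand with a factor $\Lambda^1\mathbb C^2$, the operator $\Gamma H$ anticommutes with a reflection of that factor, so its spectrum there is symmetric. On $\Lambda^{\mathrm{even}}\otimes\Lambda^{\mathrm{even}}$, in orthonormal bases,
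\[
\Gamma H=\epsilon\,K\otimes K,\qquad K=\begin{pmatrix}-\beta&-1\\1&0\end{pmatrix}.
\]
The eigenvalues are $\epsilon$, $\epsilon$ and $\epsilon e^{\pm2i\phi}$, where $2\cos\phi=\beta$. The last two are imaginary exactly at $\beta=\sqrt2$. There $\eta(0,\B_\triv)$ differs by $2$ from each one-sided limit. By Remark~\ref{R:literal}, the torsion as printed in \cite{Hu} changes sign at this metric.
\end{example}

\begin{example}[$\eta_\triv$ need not be real]
On the standard torus $\mathbb R^5/\Z^5$ take $H=c\,dx^{12345}$, with $c\ne0$ real and small. Then $\B-\B^0$ is $ic$ times the projection onto functions. For $f=e^{i\xi\cdot x}$ with $\xi\ne0$, the eigenvalues on the span of $f$ and $\Gamma df$ move from $\pm|\xi|$ to $\pm|\xi|e^{\pm i\phi}$, where $\sin\phi=c/(2|\xi|)$. The constants acquire the eigenvalue $ic$, and the rest of the spectrum is unchanged.

So the $\eta$-function changes by $-2i\sum_\xi|\xi|^{-s}\sin(s\phi)$. At $s=0$ only the term $\frac3{40}(c/2|\xi|)^5$ in the expansion of $\phi$ contributes, through the pole of the Epstein zeta function. Hence $\IM\eta(\B)\neq0$. By Theorem~\ref{T:norm} the norm of the torsion is $1$, and not $e^{\pi\IM\eta(\B)}$.
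\end{example}

\begin{thebibliography}{MW2}

\bibitem[APS]{APS} M.~F. Atiyah, V.~K. Patodi and I.~M. Singer, \emph{Spectral asymmetry and Riemannian geometry III}, Math. Proc. Cambridge Philos. Soc. \textbf{79} (1976), 71--99.

\bibitem[BM]{BM} M.-T. Benameur and V. Mathai, \emph{Index type invariants for twisted signature complexes and homotopy invariance}, arXiv:1202.0272.

\bibitem[BGV]{BGV} N. Berline, E. Getzler and M. Vergne, \emph{Heat kernels and Dirac operators}, Springer, 1992.

\bibitem[BK1]{BK1} M. Braverman and T. Kappeler, \emph{Refined analytic torsion}, J. Differential Geom. \textbf{78} (2008), 193--267.

\bibitem[BK2]{BK2} M. Braverman and T. Kappeler, \emph{Refined analytic torsion as an element of the determinant line}, Geom. Topol. \textbf{11} (2007), 139--213.

\bibitem[Gi]{Gi} P.~B. Gilkey, \emph{The eta invariant and secondary characteristic classes of locally flat bundles}, Algebraic and differential topology -- global differential geometry, Teubner-Texte Math. \textbf{70}, 1984, 49--87.

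\bibitem[Hu]{Hu} R.-T. Huang, \emph{Refined analytic torsion for twisted de Rham complexes}, arXiv:1001.0654.

\bibitem[MZ]{MZ} X. Ma and W. Zhang, \emph{$\eta$-invariant and flat vector bundles II}, arXiv:math/0604357.

\bibitem[MW1]{MW1} V. Mathai and S. Wu, \emph{Analytic torsion for twisted de Rham complexes}, J. Differential Geom. \textbf{88} (2011), 297--332.

\bibitem[MW2]{MW2} V. Mathai and S. Wu, \emph{Analytic torsion of $\Z_2$-graded elliptic complexes}, arXiv:1001.3212.

\bibitem[Mi1]{Mi1} R. Mickler, \emph{Twisted analytic torsion and adiabatic limits}, arXiv:1311.6788.

\bibitem[Mi2]{Mi2} R. Mickler, \emph{A Cheeger--M\"uller theorem for flat superconnections}, arXiv:2611.11773.

\bibitem[RS]{RS} D.~B. Ray and I.~M. Singer, \emph{$R$-torsion and the Laplacian on Riemannian manifolds}, Adv. Math. \textbf{7} (1971), 145--210.

\bibitem[Sh]{Sh} M.~A. Shubin, \emph{Pseudodifferential operators and spectral theory}, 2nd ed., Springer, 2001.

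\bibitem[Su]{Su} G. Su, \emph{Burghelea--Haller analytic torsion for twisted de Rham complexes}, Pacific J. Math. \textbf{250} (2011), 421--437.

\end{thebibliography}

\end{document}
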